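# On the transfer theorems for interweaving relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miclo and Patie showed that an interweaving relation carries $\varphi$-entropy decay, hyperboundedness and cut-off from one Markov semigroup to another. We give a short self-contained proof, based on the fact that Markov kernels preserve linear inequalities. The entropy part uses only the Lebesgue decomposition. The plain, window and profile cut-offs all follow from one two-sided bound, obtained without entropy. The profile statement needs a correction: we prove it for every continuous profile and show that it fails for every discontinuous one.

**Contents.** 1. Introduction and main results. 2. A deterministic warm-up time example. 3. Proofs of the main results.

## 1 Introduction and main results

A Markov semigroup that resists direct analysis can often be studied through a kernel linking it to a better understood one. Such intertwinings underlie the work of Rogers and Pitman [14] on Markov functions and that of Diaconis and Fill [4] on strong stationary times. Miclo and Patie [11] strengthened them into interweaving relations, which have since been applied to discrete self-similar chains [12] and studied on finite state spaces [10]. The main result of [11] is a transfer principle in three parts, stated in its Section 1.2 and extended in its Section 4. We reprove it in the extended form.

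Let $P=(P_t)_{t\ge0}$ and $\widetilde P=(\widetilde P_t)_{t\ge0}$ be semigroups of Markov kernels on arbitrary measurable spaces $V$ and $\widetilde V$, jointly measurable in time and starting point. For a random time $\tau\ge0$, put $P_{t+\tau}:=\int P_{t+s}\,\mathbb P(\tau\in ds)$.

**Definition 1** ([11]). An **interweaving relation** from $P$ to $\widetilde P$ with **warm-up time** $\tau$ consists of Markov kernels $\Lambda$ from $V$ to $\widetilde V$ and $\widetilde\Lambda$ from $\widetilde V$ to $V$ such that
$$\forall\, t\ge0,\qquad P_t\Lambda=\Lambda\widetilde P_t,\qquad \widetilde P_t\widetilde\Lambda=\widetilde\Lambda P_t,\qquad \Lambda\widetilde\Lambda=P_\tau .$$
It is **symmetric** if moreover $\widetilde\Lambda\Lambda=\widetilde P_\tau$.

As in [11], we fix an invariant probability $\nu$ of $P$ and equip $\widetilde P$ with the invariant probability $\widetilde\nu:=\nu\Lambda$.

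#### Some general comments on the method

(a) The definition is used only through the identities
$$P_{t+\tau}=\Lambda\widetilde P_t\widetilde\Lambda,\qquad \nu\Lambda=\widetilde\nu,\qquad \widetilde\nu\widetilde\Lambda=\nu. \tag{1}$$
The first holds because $\Lambda\widetilde P_t\widetilde\Lambda=P_t\Lambda\widetilde\Lambda=P_tP_\tau$, and the last because $\nu\Lambda\widetilde\Lambda=\nu P_\tau=\nu$. This factorization is the starting point of [11], and we keep it. The simplifications concern the tools applied to it.

(b) For a symmetric relation, (1) also holds with the two semigroups exchanged.

### 1.1 Entropy convergence to equilibrium

Let $\varphi:\mathbb R_+\to\mathbb R_+$ be convex with $\varphi(1)=0$, and let $\ell:=\lim_{x\to\infty}\varphi(x)/x\in[0,\infty]$. Given probabilities $m$ and $\mu$ on a measurable space $E$, write the Lebesgue decomposition as $m=f\mu+m^\perp$. The **$\varphi$-entropy** is
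$$\mathrm{Ent}_\varphi(m|\mu):=\mu[\varphi(f)]+\ell\, m^\perp(E),\qquad\text{with } \infty\cdot0=0 .$$
The usual relative entropy corresponds to $\varphi(x)=x\ln x-x+1$.

**Theorem 2.** *Consider an interweaving relation from $P$ to $\widetilde P$ with warm-up time $\tau$. Let $\varepsilon:\mathbb R_+\times[0,\infty]\to[0,\infty]$ be non-decreasing in its second variable. Suppose that every probability $\widetilde m$ on $\widetilde V$ satisfies*
$$\forall\, t\ge0,\qquad \mathrm{Ent}_\varphi(\widetilde m\widetilde P_t|\widetilde\nu)\le\varepsilon\big(t,\mathrm{Ent}_\varphi(\widetilde m|\widetilde\nu)\big).$$
*Then every probability $m$ on $V$ satisfies*
$$\forall\, t\ge0,\qquad \mathrm{Ent}_\varphi(mP_{t+\tau}|\nu)\le\varepsilon\big(t,\mathrm{Ent}_\varphi(m|\nu)\big).$$

In [11] this is deduced from (1) and the data processing inequality
$$\mathrm{Ent}_\varphi(mK|\mu K)\le\mathrm{Ent}_\varphi(m|\mu)\qquad\text{for every Markov kernel }K. \tag{2}$$
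The deduction takes one display, which we retain. All the analysis lies in (2), which goes back to Csiszár [1] and is quoted in [11] from [2]. On general spaces, with singular parts allowed, the usual proofs of (2) rely on one of the following:

- the identification of densities as conditional expectations, followed by an extended conditional Jensen inequality [6, 17];
- the approximation of the entropy by finite partitions [16];
- an integral representation of the entropy through binary testing problems [8, 9].

We need none of these. The entropy is the least mass of a measure lying above certain linear combinations of $m$ and $\mu$, and a Markov kernel preserves both order and mass.

The ingredients of this description are classical. Convex functions of measures were studied as suprema by Goffman and Serrin [7] and by Demengel and Temam [3]. Countable families of affine minorants appear in the textbook proof of the conditional Jensen inequality. In the quantum setting, Fawzi and Fawzi [5] obtain monotonicity from a definition by minimal trace.

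### 1.2 Hyperboundedness

Let $\psi:\mathbb R\to\mathbb R_+$ be a **Young function**: even, convex, zero at $0$ and not identically zero. The norm of the Orlicz space $\mathbf L^\psi(\nu)$ is $\inf\{r>0:\nu[\psi(f/r)]\le1\}$.

**Theorem 3.** *Consider an interweaving relation from $P$ to $\widetilde P$ with warm-up time $\tau$. For every $t\ge0$,*
$$\|\widetilde P_t\|_{\mathbf L^2(\widetilde\nu)\to\mathbf L^\psi(\widetilde\nu)}\le1\quad\Longrightarrow\quad\|P_{t+\tau}\|_{\mathbf L^2(\nu)\to\mathbf L^\psi(\nu)}\le1 .$$

Hypercontractivity is the case $\psi(x)=|x|^{p}$ with $p=1+e^{\alpha t}$. For this part the argument of [11] is already elementary, and we only condense it.

### 1.3 Cut-off phenomenon

Write $\|m-\nu\|_{\rm tv}:=\sup_A(m(A)-\nu(A))$ and
$$\mathfrak d(t):=\sup_m\|mP_t-\nu\|_{\rm tv}\quad(t\ge0),\qquad \mathfrak d(t):=1\quad(t<0),$$
where $m$ runs over the probabilities on $V$. Consider a sequence of semigroups $P^{(n)}$, with associated functions $\mathfrak d_n$, and positive numbers $t_n,w_n$. The sequence has:

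1. a **cut-off** at $(t_n)$ if $\mathfrak d_n(rt_n)$ tends to $1$ for $0<r<1$ and to $0$ for $r>1$;
2. a **window cut-off** at $(t_n,w_n)$ if $t_n\to\infty$, $w_n=o(t_n)$, and
$$\lim_{c\to-\infty}\liminf_n\mathfrak d_n(t_n+cw_n)=1,\qquad\lim_{c\to+\infty}\limsup_n\mathfrak d_n(t_n+cw_n)=0;$$
3. a **profile cut-off** at $(t_n,w_n)$ with profile $\eta$ if it has a window cut-off there and $\mathfrak d_n(t_n+cw_n)\to\eta(c)$ for all $c\in\mathbb R$.

**Theorem 4.** *Suppose that for each $n$ there is a symmetric interweaving relation between $P^{(n)}$ and $\widetilde P^{(n)}$ with deterministic warm-up time $s_n$.*

*(i) If $s_n=o(t_n)$, one sequence has a cut-off at $(t_n)$ if and only if the other does.*

*(ii) If $s_n=O(w_n)$, one sequence has a window cut-off at $(t_n,w_n)$ if and only if the other does.*

*(iii) If $s_n=o(w_n)$ and $(P^{(n)})$ has a profile cut-off at $(t_n,w_n)$ with profile $\eta$, then $\widetilde{\mathfrak d}_n(t_n+cw_n)\to\eta(c)$ at every continuity point $c$ of $\eta$. Hence, for continuous $\eta$, one sequence has this profile cut-off if and only if the other does.*

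In [11], the functions $\mathfrak d$ and $\widetilde{\mathfrak d}$ are compared by viewing total variation as a $\varphi$-entropy. The two halves of (i) are then proved separately, one of them by contradiction, and the other claims are left as similar. Here the comparison is a pointwise bound, and the three claims are read from a single inequality.

Our statement differs from that of [11] in two ways. Part (ii) is stronger, since $s_n=o(w_n)$ is assumed there. In (iii), the equivalence is asserted there without continuity of $\eta$, but it is false for every discontinuous $\eta$ by Proposition 5 below. Continuity is part of the definition of a profile in [15], and a sufficient condition for it is given in [13].

Section 2 presents the counterexample. Section 3, which does not depend on it, proves the three theorems.

## 2 A deterministic warm-up time example

We use a particle that moves at unit speed until it is killed. A long initial stretch without killing makes the leftmost starting point the worst one. This device is borrowed from the trunk of Teyssier's trees [15].

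**Proposition 5.** *Let $\eta:\mathbb R\to[0,1]$ be non-increasing and not continuous, with limits $1$ at $-\infty$ and $0$ at $+\infty$. There are two sequences of semigroups, in symmetric interweaving relation with warm-up time $1$, exactly one of which has a profile cut-off at $(4n,\sqrt n)$ with profile $\eta$.*

**Proof.** Fix $n\ge1$. Let $G(x)$ equal $1$ for $x<3n$, $\eta((x-4n)/\sqrt n)$ for $3n\le x<5n$, and $0$ for $x\ge5n$. For $a\in\{-1,0,1\}$, put $V_a:=\{x\ge a:G(x)>0\}\sqcup\{\partial\}$. Define a semigroup $P^{(n,a)}$ on $V_a$ by making $\partial$ absorbing and setting
$$P^{(n,a)}_t(x,\cdot):=\frac{G(x+t)}{G(x)}\,\delta_{x+t}+\Big(1-\frac{G(x+t)}{G(x)}\Big)\delta_\partial .$$
Its only invariant probability is $\delta_\partial$.

For $a\in\{0,1\}$, let $\Lambda$ be the inclusion of $V_a$ into $V_{a-1}$. Let $\widetilde\Lambda:=P_1^{(n,a-1)}$, which is a kernel from $V_{a-1}$ to $V_a$. The transition formula does not depend on $a$, so these kernels form a symmetric interweaving relation with warm-up time $1$. Thus $P^{(n,0)}$ is related to both $P^{(n,1)}$ and $P^{(n,-1)}$.

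The distance to equilibrium at time $t\geq 0$ is
$$\mathfrak d_{n,a}(t)=\sup_{x\in V_a\setminus\{\partial\}}\frac{G(x+t)}{G(x)}=G(a+t).$$
Indeed, $x=a$ gives the value $G(a+t)$, which is $1$ when $a+t<3n$. When $a+t\ge3n$ we have $t\ge2n$. The ratio then vanishes for $x\ge3n$, and equals $G(x+t)\le G(a+t)$ for $x<3n$.

For fixed $c$ and large $n$, it follows that $\mathfrak d_{n,a}(4n+c\sqrt n)=\eta(c+a/\sqrt n)$. The profiles for $a=0,1,-1$ are therefore $\eta(c)$, $\eta(c+)$ and $\eta(c-)$. At a discontinuity of $\eta$, one of the last two differs from the first. $\blacksquare$

## 3 Proofs of the main results

### 3.1 Proof of Theorem 2

Assume first that $\varphi$ is continuous, and set
$$\mathcal A:=\{(a,b)\in\mathbb Q^2:\ ax+b\le\varphi(x)\text{ for all }x\ge0\}.$$
Then
$$\forall\,x\ge0,\quad\varphi(x)=\sup_{\mathcal A}\,(ax+b),\qquad\text{and}\qquad\ell=\sup_{\mathcal A}a. \tag{3}$$
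The first identity holds because $\varphi$ is the supremum of its affine minorants, whose coefficients may be lowered to nearby rationals since $x\ge0$. For the second, divide $ax+b\le\varphi(x)\le x\sup_{\mathcal A}a+\varphi(0)$ by $x$ and let $x\to\infty$.

Call a finite non-negative measure $\rho$ on $E$ a **majorant** of $(m,\mu)$ if $\rho\ge am+b\mu$ for all $(a,b)\in\mathcal A$.

**Lemma 6.** *With the convention $\inf\emptyset=\infty$,*
$$\mathrm{Ent}_\varphi(m|\mu)=\inf\{\rho(E):\rho\text{ is a majorant of }(m,\mu)\}.$$

**Proof.** Write $m=f\mu+m^\perp$. If the entropy is finite, it is the mass of $\varphi(f)\mu+\ell m^\perp$, which is a majorant by (3).

Conversely, let $\rho=h\mu+\rho^\perp$ be a majorant, and let $N$ be a $\mu$-null set carrying $m^\perp$ and $\rho^\perp$. Restricting $\rho\ge am+b\mu$ to $E\setminus N$ and to $N$ gives
$$h\ge af+b\quad\mu\text{-a.e.},\qquad\rho^\perp(E)\ge a\,m^\perp(E).$$
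As $\mathcal A$ is countable, (3) yields $h\ge\varphi(f)$ $\mu$-a.e. and $\rho^\perp(E)\ge\ell\,m^\perp(E)$. Hence $\rho(E)\ge\mathrm{Ent}_\varphi(m|\mu)$. $\blacksquare$

If $\rho$ is a majorant of $(m,\mu)$, then $\rho K$ is a majorant of $(mK,\mu K)$ with the same mass. This proves (2) for continuous $\varphi$.

A general $\varphi$ can be discontinuous only at $0$, with $\varphi(0)>\varphi(0+)$. In that case apply (2) to the continuous convex functions $\max\{\varphi(x),\varphi(0)(1-kx)\}$, $k\ge1$. They differ from $\varphi$ only on $(0,1/k)$, and by at most $\varphi(0)$. So (2) passes to the limit $k\to\infty$ by bounded convergence.

Now (1), (2) and the hypothesis give
$$\begin{aligned}
\mathrm{Ent}_\varphi(mP_{t+\tau}|\nu)&=\mathrm{Ent}_\varphi(m\Lambda\widetilde P_t\widetilde\Lambda\,|\,\widetilde\nu\widetilde\Lambda)\le\mathrm{Ent}_\varphi(m\Lambda\widetilde P_t|\widetilde\nu)\\
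&\le\varepsilon\big(t,\mathrm{Ent}_\varphi(m\Lambda|\nu\Lambda)\big)\le\varepsilon\big(t,\mathrm{Ent}_\varphi(m|\nu)\big).\qquad\blacksquare
\end{aligned}$$

### 3.2 Proof of Theorem 3

The function $\psi$ is non-decreasing on $\mathbb R_+$, and we set $\psi(\infty):=\infty$. Take $f$ with $\nu[f^2]<1$ and put $g:=\widetilde\Lambda|f|$. By Jensen's inequality, $\widetilde\nu[g^2]\le\widetilde\nu\widetilde\Lambda[f^2]=\nu[f^2]<1$, so the hypothesis gives $\widetilde\nu[\psi(\widetilde P_tg)]\le1$. By (1) and Jensen's inequality again,
$$\nu\big[\psi(P_{t+\tau}|f|)\big]=\nu\big[\psi(\Lambda\widetilde P_tg)\big]\le\nu\Lambda\big[\psi(\widetilde P_tg)\big]\le1 .$$
Since $|P_{t+\tau}f|\le P_{t+\tau}|f|$, the norm of $P_{t+\tau}f$ in $\mathbf L^\psi(\nu)$ is at most $1$. $\blacksquare$

### 3.3 Proof of Theorem 4

Drop the index $n$ for a moment. For $t\ge0$, $\mathfrak d(t)$ is the supremum of $P_tf(x)-\nu[f]$ over $x\in V$ and measurable $f:V\to[0,1]$. For such an $f$, the function $g:=\widetilde\Lambda f$ also takes values in $[0,1]$. For $u\ge t+s$, (1) gives, pointwise,
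$$P_uf-\nu[f]=P_{u-t-s}\,\Lambda\big[\widetilde P_tg-\widetilde\nu[g]\big]\le\widetilde{\mathfrak d}(t).$$
Thus $\mathfrak d(u)\le\widetilde{\mathfrak d}(t)$ and, by symmetry, $\widetilde{\mathfrak d}(u)\le\mathfrak d(t)$ whenever $u\ge t+s$. Both bounds are trivial for $t<0$.

Let $c\in\mathbb R$ and $h>\limsup_n s_n/w_n$. For large $n$ we have $hw_n\ge s_n$, and therefore
$$\mathfrak d_n\big(t_n+(c+h)w_n\big)\ \le\ \widetilde{\mathfrak d}_n(t_n+cw_n)\ \le\ \mathfrak d_n\big(t_n+(c-h)w_n\big). \tag{4}$$
By symmetry, it suffices to transfer each property from $(P^{(n)})$ to $(\widetilde P^{(n)})$. Take lower and upper limits in $n$ in (4).

(i) Use $w_n=t_n$, $c=r-1$ and $0<h<\min(r,|r-1|)$. Both outer terms tend to $1$ if $r<1$, and to $0$ if $r>1$.

(ii) Keep $h$ fixed. Let $c\to-\infty$ in the left inequality and $c\to+\infty$ in the right one.

(iii) The outer terms tend to $\eta(c+h)$ and $\eta(c-h)$. Let $h\downarrow0$. $\blacksquare$
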